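\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\KW}{\mathbf{KW}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\kq}{\mathbf{kq}}
\newcommand{\kw}{\mathbf{kw}}
\newcommand{\kgl}{\mathbf{kgl}}
\newcommand{\HW}{\mathbf{HW}}
\newcommand{\MZ}{\mathbf{M}\mathbb{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}_m}
\newcommand{\E}{\mathsf{E}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\s}{\mathsf{s}}
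\newcommand{\f}{\mathsf{f}}
\newcommand{\vs}{\tilde{\mathsf{s}}}
\newcommand{\vf}{\tilde{\mathsf{f}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\gs}{\mathrm{gs}}
\newcommand{\gw}{\mathrm{gw}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Bil}{\mathrm{Vect}^{\mathrm{sym}}}
\newcommand{\Perf}{\mathrm{Perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{{\bf Very effective hermitian $K$-theory over arbitrary base schemes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the very effective cover of hermitian $K$-theory commutes with base change along every morphism of quasi-compact quasi-separated schemes, with no assumption on singularities or on the prime $2$. Its Wood cofiber sequence, slices, first slice differentials and mod-$2$ motivic cohomology have the same form over all such schemes as over the rationals. Base change holds for the $q$th very effective cover precisely when $q\equiv 0,3 \bmod 4$. In the other two cases we identify correction terms supported in characteristic $2$.
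\end{abstract}

\section{Introduction}

Hermitian $K$-theory is represented by an $(8,4)$-periodic motivic ring spectrum $\KQ$. Thanks to Calm\`es--Harpaz--Nardin \cite{CHN}, this spectrum is defined over $\Z$, and hence over every quasi-compact quasi-separated (qcqs) scheme $S$. Ananyevskiy--R\"ondigs--{\O}stv{\ae}r \cite{ARO} showed that its very effective cover $\kq=\vf_0\KQ$ behaves like connective real $K$-theory over perfect fields of characteristic $\neq 2$. They constructed the Wood cofiber sequence
\begin{equation}\label{eq:wood}
\Sigma^{1,1}\kq\xrightarrow{\eta}\kq\to\kgl,
\end{equation}
computed the nonnegative slices
\begin{equation}\label{eq:slices}
\s_q\kq\simeq\bigvee_{0\le 2i<q}\Sigma^{q+2i,q}\MZ/2\ \vee\
\begin{cases}\Sigma^{2q,q}\MZ & q\text{ even},\\ 0& q\text{ odd},\end{cases}
\end{equation}
with their first differentials, and found
\begin{equation}\label{eq:cohomology}
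\MZ/2^{\star}\kq\cong\mathcal A^\star/(\mathcal A^\star\Sq^1+\mathcal A^\star\Sq^2).
\end{equation}

The obstacle to more general bases is that $\vf_0$ is defined by a right adjoint, and so need not commute with pullback. Our main result, Theorem \ref{thm:main}, is that
\begin{equation}\label{eq:basechange}
(\vf_0\KQ_\Z)_S\xrightarrow{\ \simeq\ }\vf_0(\KQ_S)\qquad\text{for every qcqs scheme }S,
\end{equation}
and that \eqref{eq:wood} holds over every such $S$. In Section \ref{sec:slices} we deduce \eqref{eq:slices}, the differentials and \eqref{eq:cohomology} in the same generality. Corollary \ref{cor:framed} identifies $\kq$ over any $S$ with the framed suspension spectrum of the stack of nondegenerate symmetric bilinear forms.

The closest earlier results are the following.
\begin{itemize}
\item The framed model is due to Hoyois--Jelisiejew--Nardin--Yakerson \cite{HJNY} for regular schemes over a field of characteristic $\ne2$; they also announced the case of characteristic $2$. Bachmann \cite{BDed} extended it to schemes essentially smooth over a Dedekind scheme on which $2$ is invertible.
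\item Bachmann--Elmanto--Morrow \cite[Theorem 10.22]{BEM} describe the very effective filtration of $\KQ$ over qcqs schemes on which $2$ is invertible.
\item Kolderup--R\"ondigs--{\O}stv{\ae}r \cite[Theorem 4.3, Corollary 4.4]{KRO} state \eqref{eq:wood} and \eqref{eq:slices} without inverting $2$, for schemes essentially smooth over a Dedekind scheme.
\end{itemize}

One might expect \eqref{eq:basechange} for the entire very effective filtration. Section \ref{sec:veff} shows that this is false:
\begin{equation}\label{eq:sharp}
\vf_q\KQ\text{ commutes with all base changes}\iff q\equiv 0,3\bmod 4.
\end{equation}
Over $\FF_2$-schemes $\KQ$ is $(4,2)$-periodic and its odd very effective slices vanish. Over $\Z$ the first very effective slice contains an additional Witt-theoretic term at the prime $2$. This corrects \cite[Theorem 4.1]{KRO}; see Remark \ref{rem:KRO}. Our proofs do not use \cite{KRO}.

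The main step towards \eqref{eq:basechange} is base change for the connective cover of $\KW=\KQ[\eta^{-1}]$. In Section \ref{sec:valuation} we show that $\KW$ agrees with symmetric $L$-theory on valuation rings, where it vanishes in degree $-1$. In Section \ref{sec:covers} this gap allows us to truncate $\KW$ in the cdh topology without losing homotopy invariance. The strategy of reducing to valuation rings of rank one, over which the affine line has small cdh dimension, is taken from \cite{BEM,EHIK}. The use of framed transfers to pass from fields to $\Z$ follows \cite{BDed,HJNY}.

All schemes are qcqs, and our notation is as follows.

\medskip\noindent
\begin{tabular}{l|l}
$\E_S$, $\E(S)$ & pullback of $\E\in\SH(\Z)$, the spectrum $\map(\unit_S,\E_S)$\\
$\omega^\infty\E$, $\Omega^\infty\E$ & underlying sheaf of spectra, of spaces, on smooth schemes\\
$\f_q$, $\s_q$, $\vf_q$, $\vs_q$ & effective and very effective covers and slices\\
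$\E_{\ge q}$, $\E_{\le q}$ & truncations for the homotopy $t$-structure\\
$\kq$, $\kgl$, $\kw$ & $\vf_0\KQ$, $\f_0\KGL$, $\KW_{\ge0}$, all formed over $\Z$\\
$\Lambda$, $\sP$ & cofiber of $\kw\to\KW$, fiber of $\KQ\to\Lambda$\\
$L$, $L^{\gs}$ & homotopy symmetric, genuine symmetric $L$-theory\\
$\Vect$, $\Bil$ & vector bundles, nondegenerate symmetric bilinear forms\\
$K$, $\gw$ & their group completions on rings, as connective spectra
\end{tabular}
\medskip

We rely on the following results.
\begin{itemize}
\item[(A)] \cite[\S8]{CHN}, \cite[Theorem 1.4]{HL}. There is a unit $\alpha\in\pi_{8,4}\KQ$, and the forgetful ring map induces $\KQ/\eta\simeq\KGL$. Naturally in $X$, the spectra $(\Sigma^{2n,n}\KQ)(X)$ and $\KW(X)$ are the realizations of the Karoubi-localizing homotopy symmetric theories $\mathbb{GW}^{[n]}$ and $\mathbb L$ on $X\times\Delta^\bullet$. Products are induced by the tensor product. These theories are $\A^1$-invariant on regular noetherian schemes of finite dimension, and $\mathbb L(X)=L(X)$ if the negative $K$-groups of $X$ vanish. The spectrum $\KQ$ satisfies absolute purity.
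\item[(B)] \cite[\S\S1.1--1.2]{BEM}, \cite[Theorem 1.1]{BDed}. For every $S$ we have $\MZ_S\simeq\s_0(\unit_S)\simeq\s_0(\KGL_S)$. In weights $0$ and $1$, the motivic complexes of schemes smooth over $\Z$ or a field are $\Z$ and $\G[-1]$. The spectrum $\kgl$ is very effective. Since $\KGL/\kgl$ is built from the $\Sigma^{-2n,-n}\MZ$ with $n\ge1$, it follows that $\omega^\infty(\KGL/\kgl)_S=0$ and $\kgl_S\simeq\f_0(\KGL_S)\simeq\vf_0(\KGL_S)$.
\item[(C)] On commutative rings there is a cofiber sequence $K_{hC_2}\to\gw\to\tau_{\ge0}L^{\gs}$ \cite{CDH2,HS}. Its terms, and $\Omega^\infty\gw$, are left Kan extended from smooth $\Z$-algebras, because $\Vect$ and $\Bil$ are smooth algebraic stacks with affine diagonal \cite[Appendix A]{EHKSY2}. If $R$ is smooth over $\Z$ or a field, then $\gw(R)\simeq\tau_{\ge0}\KQ(R)$ \cite{Sch}.
\item[(D)] There is an adjunction $\Sigma^\infty_\fr\dashv\Omega^\infty_\fr$ between framed motivic spaces over $S$ and $\SH(S)$. The functor $\Sigma^\infty_\fr$ takes very effective values. Both it and the conservative functor forgetting transfers commute with base change \cite[Lemma 16, Theorem 18]{Hoy}. Over a perfect field, $\Sigma^\infty_\fr\Omega^\infty_\fr\simeq\vf_0$ \cite[Theorem 3.5.14]{EHKSY}.
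\item[(E)] Pullback to the prime fields is jointly conservative on $\SH(\Z)$ \cite[Proposition B.3]{BH}.
\end{itemize}

\section{Witt theory of valuation rings}\label{sec:valuation}

For a shifted line bundle $M$ on $X$ put $Q_M(N)=\map(N\otimes N,M)^{hC_2}$. We write $L_Z(X,M)$ for the $L$-spectrum of the Poincar\'e category $(\Perf_Z(X),Q_M)$ of perfect complexes supported on $Z$, omitting $Z=X$ and $M=\OO$ from the notation.

Let $(\cC,Q)$ be a Poincar\'e category with duality $D$. Elements of $L_n(\cC,Q)$ are represented by pairs $(N,q)$ where $q\in\Omega^{\infty+n}Q(N)$ induces $N\simeq (DN)[-n]$. Such a pair represents zero if and only if it has a Lagrangian. Surgery \cite[\S2.4]{CDH2} on a map $T\to N$ with a nullhomotopy of $q|_T$ yields a representative of the same class on
\begin{equation}\label{eq:surgery}
\fib\bigl(N/T\to (DT)[-n]\bigr).
\end{equation}
The next lemma, and Theorem \ref{thm:valuation}(2), adapt the surgery arguments of \cite[\S1.3]{CDH3}.

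\begin{lemma}\label{lem:surgery}
Suppose $Q(N)=\map(N,DN)^{hC_2}$, and $\cC$ has a bounded $t$-structure with $D\cC_{\ge0}\subset\cC_{\le0}$ and $D\cC_{\le0}\subset\cC_{\ge-d}$.
\begin{enumerate}
\item[(1)] Every class in $L_n$ has a representative in $\cC_{[-\lfloor n/2\rfloor-d,\,-\lceil n/2\rceil]}$.
\item[(2)] If $(N,q)$ is zero in $L_n$, it has a Lagrangian $A\to N$ with $A\in\cC_{\ge-\lceil n/2\rceil-d}$ and $\fib(A\to N)\in\cC_{\le-\lfloor n/2\rfloor-1}$.
\item[(3)] Let $d=0$. Then the odd $L$-groups vanish. Every class in $L_{2m}$ comes from a nondegenerate $(-1)^m$-symmetric form in $\cC^\heartsuit$, and such a form gives zero if and only if it has a Lagrangian subobject.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $k=1-\lceil n/2\rceil$ and $T=\tau_{\ge k}N$. The spectrum $Q(T)$ is $(-2k)$-truncated and $n>-2k$, so $q|_T$ is null. The object \eqref{eq:surgery} lies in $\cC_{\le k-1}$, and its self-duality gives the lower bound.

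(2) A Lagrangian $A\to N$ is a Poincar\'e object in the metabolic category of arrows, and its fiber $F$ satisfies $A\simeq(DF)[-n-1]$. Put $T=\tau_{\ge-\lfloor n/2\rfloor}F$. The obstruction to surgery on $(T\to0)\to(A\to N)$ lies in $\pi_{n+1}Q(T)=0$. This surgery leaves $(N,q)$ unchanged and replaces $F$ by $\fib(F/T\to(DT)[-n-1])$. The bounds follow as in (1).

(3) Only the last assertion needs comment. If $n=2m$ and $N\in\cC^\heartsuit[-m]$, the bounds in (2) force $A[m]\to N[m]$ to be a monomorphism in $\cC^\heartsuit$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $V$ be a valuation ring of finite rank, and $R$ a local ring of a smooth $V$-scheme, with closed point $y$. Then $R$ is coherent. There is an integer $e$ such that finitely presented $R$-modules have projective dimension $\le e$ and $\mathrm{RHom}(-,R)[e]$ preserves the heart of $\Perf_y(R)$.
\end{lemma}

\begin{proof}
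Finitely presented algebras over a valuation ring are coherent \cite[\S7.3]{Glaz}. Localizing $V$, we may assume that $V\to R$ is local. If $V$ is a field the claim is classical. Otherwise choose $\varpi\in V$ generating an ideal with radical $\mathfrak m_V$. Let $c$ be the dimension of the regular local ring $R/\mathfrak m_VR$, and put $e=c+1$.

The $R$-module $R/\mathfrak m_VR$ has flat dimension $\le1$, so the residue field of $R$ has flat dimension $\le e$. Hence minimal free resolutions of finitely presented modules have length $\le e$. Lift a regular system of parameters of $R/\mathfrak m_VR$ to $x_1,\dots,x_c\in R$. By the fiberwise flatness criterion this sequence is regular with $V$-flat quotient. Thus $x_1,\dots,x_c,\varpi$ is a regular sequence with zero locus $\{y\}$. It follows that $\mathrm{Ext}^i_R(N,R)=0$ for $i<e$ whenever $N$ is finitely presented and supported at $y$.
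\end{proof}

For regular noetherian schemes, homotopy invariance is deduced from d\'evissage in \cite[Theorem 6.3.1]{CHN}. Lemma \ref{lem:local} lets us follow the same plan over valuation rings.

\begin{proposition}\label{prop:invariance}
If $Y$ is smooth and affine over a valuation ring $V$ of finite rank, then $L(Y)\to L(\A^1_Y)$ is an equivalence.
\end{proposition}

\begin{proof}
We allow $Y$ to be any open subscheme of a smooth affine $V$-scheme, or of the spectrum of one of its local rings. The underlying space of $Y$ is noetherian of finite dimension. Let $X$ be open in $Y$ or in $\PP^1_Y$. By Lemma \ref{lem:local}, the perfect complexes on $X$ are the bounded complexes with finitely presented cohomology. Finitely presented sheaves extend from open subschemes, so $\Perf(X)\to\Perf(X\smallsetminus Z)$ is surjective on $K_0$ and hence essentially surjective. The Poincar\'e--Karoubi projection of \cite[Proposition 4.2.8]{CHN} is therefore a Poincar\'e--Verdier projection. By \cite{CDH2} we obtain fiber sequences
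\begin{equation}\label{eq:localization}
L_Z(X,M)\to L(X,M)\to L(X\smallsetminus Z,M).
\end{equation}
In particular $L(-,M)$ satisfies Zariski descent on $X$.

Let $p\colon\PP^1_Y\to Y$ be the projection and $i$ the section at infinity. The boundary map $i_*\OO[-1]\to\OO(-2)$ and Serre duality give Poincar\'e functors
\[
(\Perf(Y),Q_{\OO[-1]})\xrightarrow{i_*}(\Perf(\PP^1_Y),Q_{\OO(-2)})\xrightarrow{p_*}(\Perf(Y),Q_{\OO[-1]}).
\]
We normalize the trace so that their composite is the identity. We claim that the cofiber $\Phi(Y)$ of
\[
i_*\colon L(Y,\OO[-1])\to L_\infty(\PP^1_Y,\OO(-2))
\]
vanishes, and argue by induction on $\dim Y$.

The functor $\Phi$ is a Zariski sheaf on a finite-dimensional noetherian space, and it commutes with filtered colimits of rings. So we may assume that $Y=\Spec R$ is local with closed point $y$. By induction $\Phi(Y\smallsetminus y)=0$. Hence by \eqref{eq:localization} it suffices to show that
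\begin{equation}\label{eq:devissage}
i_*\colon L_y(Y,\OO[-1])\to L_{i(y)}(\PP^1_Y,\OO(-2))
\end{equation}
is an equivalence. By Lemma \ref{lem:local}, Lemma \ref{lem:surgery}(3) applies to both sides after a common shift. If $t$ is a coordinate at infinity, $i_*$ identifies the first heart, with its duality, with the objects of the second heart that are killed by $t$. This subcategory is closed under subobjects, so \eqref{eq:devissage} is injective on homotopy groups. Given a form on an object $N$ of the second heart with $t^rN=0$ and $r\ge2$, the subobject $I=t^{r-1}N$ is isotropic. The form on $I^\perp/I$ represents the same class and is killed by $t^{r-1}$. This proves surjectivity, and the claim.

Consequently $p_*\colon L_\infty(\PP^1_Y,\OO(-2))\to L(Y,\OO[-1])$ is an equivalence. By \eqref{eq:localization}, the fiber of $p_*$ on $L(\PP^1_Y,\OO(-2))$ then maps by an equivalence to $L(\A^1_Y)$. The functor $p_*$ is a split Poincar\'e--Verdier projection, since $Q_{\OO(-2)}\circ p^*\simeq Q_{\OO[-1]}$. Its kernel is $(\Perf(Y),Q_\OO)$, embedded by $p^*(-)\otimes\OO(-1)$. The fiber is thus $L(Y)$, and it maps to $L(\A^1_Y)$ by pullback.
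\end{proof}

\begin{theorem}\label{thm:valuation}
Let $V$ be a valuation ring with fraction field $F$.
\begin{enumerate}
\item[(1)] The map $L(V)\to\KW(V)$ is an equivalence.
\item[(2)] The map $L_n^{\gs}(V)\to L_n(V)$ is bijective for $n\ge0$.
\item[(3)] We have $L_{-1}(V)=0$, and $L_{-2}(V)\to L_{-2}(F)$ is injective. If $2\in V^\times$, then also $L_{-2}(V)=L_{-3}(V)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By passage to filtered colimits we may assume that $V$ has finite rank. Polynomial rings over $V$ have no negative $K$-groups \cite{KM}, so (1) follows from (A) and Proposition \ref{prop:invariance}.

Finitely presented $V$-modules have projective dimension $\le1$, and the torsion-free ones are free. Every perfect complex is the sum of its shifted homology modules, and Lemma \ref{lem:surgery} applies to $\cC=\Perf(V)$ with $d=1$.

(2) The genuine structure is defined by a fiber sequence
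\[
Q^{\gs}(N)\to Q_V(N)\to J(N)=\map(N,\tau_{\le-1}V^{tC_2}).
\]
Here $J(N)$ is $(a-1)$-truncated if $N\in\cC_{\ge-a}$. For $n\ge1$, a representative as in Lemma \ref{lem:surgery}(1) has $\pi_nJ(N)=0$, because $n>\lfloor n/2\rfloor$. It therefore lifts to a genuine form.

For $n=0$, let $T\to\tau_{\ge0}N$ be the pullback of the torsion submodule of $\pi_0N$. Both $DT$ and $Q_V(T)$ are $(-1)$-truncated. Surgery on $T$ is thus possible, and gives a self-dual object of $\cC_{\le0}$ with torsion-free $\pi_0$. Such an object is a free module in degree $0$, so its form lifts as well.

For injectivity, suppose that a genuine Poincar\'e object is zero in $L_n(V)$, and choose a Lagrangian $A$ as in Lemma \ref{lem:surgery}(2). The obstruction to making $A$ a genuine Lagrangian lies in $\pi_{n+1}J(A)$. This group vanishes because $n+1>\lceil n/2\rceil$.

(3) By Lemma \ref{lem:surgery}(1), a class in $L_{-1}(V)$ is represented on a finitely presented torsion module $N$. Since $N\otimes F=0$, we have $\pi_{-1}Q_V(N)=\pi_0Q_{F/V}(N)$. So the form is a nondegenerate symmetric pairing $N\times N\to F/V$. Choose a minimal free resolution $0\to A'\to A\to N\to0$, and lift the pairing to a symmetric form $b\colon A\times A\to F$. This lift is a nullhomotopy of the form restricted to $A$. The induced map $b\colon A\to A'^\vee$ covers the isomorphism
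\[
N\to\mathrm{Hom}(N,F/V)=A'^\vee/A^\vee.
\]
By minimality $A^\vee\subset\mathfrak m_VA'^\vee$. Nakayama's lemma shows that $A\to A'^\vee$ is onto, and hence bijective. Thus $A\to N$ is a Lagrangian.

For $L_{-3}(V)$ the pairing is skew-symmetric. If $2\in V^\times$ it has a skew-symmetric lift, and the same argument applies.

Finally, the duality $D[1]$ preserves the heart of the category of torsion perfect complexes. By Lemma \ref{lem:surgery}(3), the even $L$-groups of this category with respect to $Q_V$ vanish. Now \eqref{eq:localization} shows that $L_{-2}(V)\to L_{-2}(F)$ is injective. The target is zero if $2\ne0$ in $F$.
\end{proof}

\section{Comparing connective covers}\label{sec:covers}

We consider cdh sheaves of spectra on finite type $\Z$-schemes, and extend them to all qcqs schemes by continuity. We recall the following from \cite[\S2]{EHIK}. The cdh topos of a scheme $X$ of valuative dimension $\le d$ is hypercomplete and has homotopy dimension $\le d$. In particular $\mathcal F(X)$ is $(-d)$-connective if $\mathcal F$ is connective. The stalks of $\mathcal F$ are its values on henselian valuation rings, and by continuity those of finite rank suffice to detect equivalences.

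Call $\mathcal F$ \emph{excisive} if
\begin{equation}\label{eq:excision}
\mathcal F(V)\simeq\mathcal F(V_{\mathfrak p})\times_{\mathcal F(\kappa(\mathfrak p))}\mathcal F(V/\mathfrak p)
\end{equation}
for every henselian valuation ring $V$ and prime $\mathfrak p$. All four rings here are henselian valuation rings. For $\E\in\SH(\Z)$, the functor $X\mapsto\E(X)$ is a continuous cdh sheaf, and it is excisive by \cite{EHIK2}. The next lemma is a form of the reduction used in \cite{EHIK}.

\begin{lemma}\label{lem:rankone}
Let $\mathcal F$ be excisive and $X$ of finite type over $\Z$. Then $\mathcal F(X\times-)$ satisfies \eqref{eq:excision} for $V$ of finite rank. A cdh sheaf with the latter property is zero if it vanishes on henselian valuation rings of rank $\le1$.
\end{lemma}

\begin{proof}
Base change the square in \eqref{eq:excision} to a variable $V$-scheme, apply $\mathcal F$, and take the total fiber. The result is a cdh sheaf over $V$, and we must show that it vanishes on every henselian valuation ring $W$ over $V$. The image of $\Spec W$ in $\Spec V$ is an interval. If it misses $\mathfrak p$, the square is trivially cartesian. Otherwise the square consists, up to nilpotents, of $W$, $W_{\mathfrak q}$, $W/\mathfrak q'$ and $W_{\mathfrak q}/\mathfrak q'$, where $\mathfrak q'\subset\mathfrak q$ are the smallest and largest primes over $\mathfrak p$. It becomes cartesian by \eqref{eq:excision} for $(W,\mathfrak q)$ and $(W/\mathfrak q',\mathfrak q/\mathfrak q')$. The second claim follows by induction on the rank.
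\end{proof}

\begin{theorem}\label{thm:kw}
The sheaf $X\mapsto\kw(X)$ is the cdh-local connective cover of $X\mapsto\KW(X)$. For every qcqs scheme $S$ we have $\Lambda_S\in\SH(S)_{\le-2}$, and hence $\kw_S\simeq(\KW_S)_{\ge0}$. If $2$ is invertible on $S$, then $\Lambda_S\in\SH(S)_{\le-4}$.
\end{theorem}

\begin{proof}
Put $\mathcal E_n(X)=(\Sigma^{n,n}\KW)(X)$. All these cdh sheaves are equivalent via $\eta$. Let $\mathcal F_n=\tau_{\ge0}\mathcal E_n$ and $\mathcal G_n=\tau_{<0}\mathcal E_n$. By Theorem \ref{thm:valuation}, $\pi_{-1}\mathcal E_n$ vanishes on valuation rings. Hence $\mathcal G_n$ is $(-2)$-truncated, and the Mayer--Vietoris sequence of \eqref{eq:excision} shows that $\mathcal F_n$ is excisive.

Let $V$ be a henselian valuation ring of rank $\le1$ with fraction field $F$. The schemes $\A^1_V$ and $\G\times\Spec V$ have valuative dimension $\le2$. The split cofiber $\mathcal F_n(\A^1_V)/\mathcal F_n(V)$ is thus $(-2)$-connective. Since $\mathcal E_n$ is $\A^1$-invariant, this cofiber is also the desuspension of $\mathcal G_n(\A^1_V)/\mathcal G_n(V)$, and so is $(-3)$-truncated. It therefore vanishes. By Lemma \ref{lem:rankone}, $\mathcal F_n$ is $\A^1$-invariant.

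Next put $\mathcal H=\Omega_{\G}\mathcal F_{n+1}$ and consider the fiber sequence
\[
\mathcal H\to\mathcal E_n\to\Omega_{\G}\mathcal G_{n+1}.
\]
Its last term is $(-2)$-truncated. Thus $\mathcal F_n\to\mathcal E_n$ lifts uniquely to $\mathcal H$. Moreover, $\pi_i\mathcal H(V)\to\pi_i\mathcal E_n(V)$ is bijective for $i\ge-1$ and injective for $i=-2$. By the dimension bound, $\mathcal H(V)$ is $(-2)$-connective and $\mathcal H(F)$ is $(-1)$-connective. Theorem \ref{thm:valuation}(3) shows that $\pi_{-2}\mathcal H(V)$ injects into $\pi_{-2}\mathcal E_n(F)$, and this injection factors through $\pi_{-2}\mathcal H(F)=0$. Hence $\mathcal F_n(V)\simeq\mathcal H(V)$. By Lemma \ref{lem:rankone}, $\mathcal F_n\simeq\Omega_{\G}\mathcal F_{n+1}$.

The $\mathcal F_n$ thus form an object $\mathcal F$ of the category $\underline{\SH}_{\mathrm{cdh}}(\Z)$ of $\G$-spectra in $\A^1$-invariant cdh sheaves. By \cite{Khan}, the canonical colimit-preserving functor $\iota\colon\SH(\Z)\to\underline{\SH}_{\mathrm{cdh}}(\Z)$ is fully faithful, and $\iota\E$ has levels $X\mapsto(\Sigma^{n,n}\E)(X)$. By Theorem \ref{thm:valuation}(1) and (2), $\mathcal F_n$ is the cdh sheafification of $\tau_{\ge0}L^{\gs}$. By (C) it lies in the closure under colimits of the suspension spectra of smooth $\Z$-schemes. Therefore
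\[
\mathcal F\simeq\colim_n\Sigma^{-n,-n}\Sigma^\infty_{\G}\mathcal F_n
\]
has the form $\iota\E$ with $\E\in\SH(\Z)_{\ge0}$. The cofiber of $\E\to\KW$ has levels $\mathcal G_n$, whose values on all qcqs schemes are $(-2)$-truncated. Its pullback to any $S$ thus lies in $\SH(S)_{\le-2}$. Taking $S=\Spec\Z$ gives $\E\simeq\kw$. On $\Z[\frac12]$-schemes, $\mathcal G_n$ is $(-4)$-truncated by Theorem \ref{thm:valuation}(3).
\end{proof}

Recall that $\sP=\fib(\KQ\to\Lambda)$. The Hopf map acts invertibly on $\kw$ and $\Lambda$, because $\Sigma^{1,1}$ is $t$-exact. Together with Theorem \ref{thm:kw}, this gives for every $S$
\begin{equation}\label{eq:P}
\begin{gathered}
\sP/\eta\simeq\KGL,\qquad \sP[\eta^{-1}]\simeq\kw,\\
\Omega^\infty\sP_S\simeq\Omega^\infty\KQ_S,\qquad\vf_0(\sP_S)\simeq\vf_0(\KQ_S).
\end{gathered}
\end{equation}
We next prove the Wood sequence over perfect fields by an argument that includes characteristic $2$. The birational method is that of \cite{BE,HJNY}.

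\begin{lemma}\label{lem:field}
Over a perfect field $k$ we have $\f_0(\sP_k)\simeq\vf_0(\KQ_k)$, and $\f_0(\sP_k)/\eta\to\KGL_k$ is the effective cover.
\end{lemma}

\begin{proof}
The fiber of $\omega^\infty\KQ_k\to\omega^\infty\KW_k$ is the sheafification of $K_{hC_2}$, which is connective. Hence $\omega^\infty\sP_k$ is connective, and $\f_0(\sP_k)$ is very effective by \cite[Proposition 4]{BSlices}. By \eqref{eq:P} this proves the first claim. By (C), it also identifies $\omega^\infty\sP_k\to\omega^\infty\KGL_k$ with the sheafification of $\gw\to K$.

For a smooth $k$-scheme $X$ and a map $X\to\Vect^{r}$, the pullback of $(\Bil)^{r}\to\Vect^{r}$ is a dense open subscheme of a vector bundle over $X$. The zero slice functor on $S^1$-spectra is a localization that inverts dense open immersions, by homotopy purity. By universality of colimits it inverts $(\Bil)^{r}\to\Vect^{r}$. It then inverts $\gw\to K$, since these spectra arise from the cartesian powers by iterated bar constructions.

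The functor $\omega^\infty$ commutes with $\s_0$ \cite{Levine,BE} and is conservative on effective spectra. So $\s_0(\sP_k)\simeq\s_0(\KGL_k)$, which by \eqref{eq:P} means $\s_{-1}(\sP_k)=0$. Thus $\f_0(\Sigma^{1,1}\sP_k)\simeq\Sigma^{1,1}\f_0(\sP_k)$, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem:eta}
If $\C\in\SH(S)$ and $\omega^\infty(\C/\eta)=0$, then $\omega^\infty\Sigma^{1,1}\C\simeq\omega^\infty\C\simeq\omega^\infty(\C[\eta^{-1}])$.
\end{lemma}

\begin{proof}
The maps in $\Sigma^{1,1}\C\to\C\to\Sigma^{-1,-1}\C\to\cdots$ have cofibers $\Sigma^{-n,-n}\C/\eta$ with $n\ge0$. These are killed by $\omega^\infty$, which preserves filtered colimits.
\end{proof}

\begin{theorem}\label{thm:main}
For every qcqs scheme $S$, the map $\kq_S\to\KQ_S$ is the very effective cover, and there is a cofiber sequence
\[
\Sigma^{1,1}\vf_0(\KQ_S)\xrightarrow{\eta}\vf_0(\KQ_S)\to\vf_0(\KGL_S).
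\]
Moreover, $\kq_S[\eta^{-1}]\simeq(\KW_S)_{\ge0}$ and $\kq_S\simeq\f_0(\sP_S)\simeq\f_{-1}(\sP_S)$.
\end{theorem}

\begin{proof}
Consider the very effective spectrum $\E=\Sigma^\infty_\fr\Omega^\infty_\fr\sP$ over $\Z$, and let $\C$ be the cofiber of the counit $\E\to\sP$.

Let $k$ be a prime field. By \eqref{eq:P} and (C), the motivic space $\Omega^\infty\sP$ is given by $\Omega^\infty\gw$ both over $\Z$ and over $k$. This functor is left Kan extended from smooth $\Z$-algebras, so $(\Omega^\infty\sP)_k\to\Omega^\infty(\sP_k)$ is an equivalence. By (D) the same holds for $\Omega^\infty_\fr$. Hence $\E_k\simeq\vf_0(\sP_k)$, which is $\f_0(\sP_k)$ by Lemma \ref{lem:field}.

The map $\E/\eta\to\KGL$ factors through $\kgl$. By Lemma \ref{lem:field}, (B) and (E), we get $\E/\eta\simeq\kgl$. Thus $\C/\eta\simeq\KGL/\kgl$, and by (B) Lemma \ref{lem:eta} applies to $\C_S$ for every $S$.

Over a prime field we have $\omega^\infty\C_k=0$, and so $\omega^\infty(\C_k[\eta^{-1}])=0$. The functor $\omega^\infty$ is conservative on spectra on which $\eta$ is invertible. Therefore $\C_k[\eta^{-1}]=0$, and (E) gives $\C[\eta^{-1}]=0$. Applying Lemma \ref{lem:eta} over $S$, we conclude that
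\[
\omega^\infty\Sigma^{1,1}\C_S\simeq\omega^\infty\C_S\simeq0.
\]
So $\E_S\simeq\f_0(\sP_S)\simeq\f_{-1}(\sP_S)$. As $\E_S$ is very effective, it is also $\vf_0(\sP_S)\simeq\vf_0(\KQ_S)$. The case $S=\Spec\Z$ gives $\E\simeq\kq$. The remaining claims follow from $\E/\eta\simeq\kgl$ and $\E[\eta^{-1}]\simeq\kw$, using (B) and Theorem \ref{thm:kw}.
\end{proof}

\begin{corollary}\label{cor:framed}
Give $\Bil$ the framed transfers of \cite[\S6]{HJNY}. Then $\Sigma^\infty_\fr\Bil\simeq\vf_0(\KQ_S)$ over every qcqs scheme $S$.
\end{corollary}

\begin{proof}
Both sides commute with base change, so let $S=\Spec\Z$. Let $G$ be the motivic localization of the group completion of $\Bil$, so that $\Sigma^\infty_\fr G\simeq\Sigma^\infty_\fr\Bil$. The tensor product makes $G$ a commutative monoid in framed motivic spaces \cite[\S6]{HJNY}. By (C), its underlying multiplicative monoid is $\Omega^\infty\KQ$. Multiplication by $\alpha$ is therefore a framed equivalence $G\to\Omega^{8,4}G$, and the resulting framed $\Omega$-spectrum has underlying spectrum $\KQ$. Thus $G\simeq\Omega^\infty_\fr\KQ\simeq\Omega^\infty_\fr\sP$, and $\Sigma^\infty_\fr G$ is the spectrum $\E$ of the preceding proof.
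\end{proof}

\section{Slices and motivic cohomology}\label{sec:slices}

Let $\mathcal T\subset\SH(\Z)$ be the thick subcategory generated by $\MZ$. Over $\Z$ and over any field, (B) gives $\map(\MZ,\MZ)\simeq\map(\unit,\MZ)\simeq\Z$. Thus $\mathcal T\simeq\Perf(\Z)$, and pullback to any field is fully faithful on $\mathcal T$. The following lemma provides what we need in weight one.

\begin{lemma}\label{lem:rigid}
Let $\E\in\SH(\Z)$ be effective with $\s_0\E\in\mathcal T$, and let $B\in\mathcal T$. Then $[\E,\Sigma^{2,1}B]\to[\E_\QQ,\Sigma^{2,1}B_\QQ]$ is injective.
\end{lemma}

\begin{proof}
By localization, a map in the kernel factors through $\bigoplus_pi_{p*}i_p^!\Sigma^{2,1}B$, where $i_p\colon\Spec\FF_p\to\Spec\Z$. The spectrum $B$ is an $\MZ$-module. Multiplication by the class with supports of the divisor $(p)$ gives a map $i_{p*}B_{\FF_p}\to i_{p*}i_p^!\Sigma^{2,1}B$. It induces an equivalence on $\omega^\infty$, because for $X$ smooth over $\Z$ the cohomology of $\G$ with supports in $X_{\FF_p}$ is $H^0(X_{\FF_p},\Z)$, placed in degree one.

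So the given map factors through $\bigoplus_pi_{p*}B_{\FF_p}$. This spectrum is killed by $\f_1$, so the map to it factors through $\s_0\E$. It then lifts to $\bigoplus_pB$, since $\bigoplus_pB\to\bigoplus_pi_{p*}B_{\FF_p}$ induces an equivalence on $\map(\MZ,-)\simeq\map(\unit,-)$. Each composite $B\to\Sigma^{2,1}B$ is multiplication by an element of $\mathrm{Pic}(\Z)=0$.
\end{proof}

\begin{theorem}\label{thm:slices}
Over every qcqs scheme $S$, the negative slices of $\vf_0(\KQ_S)$ vanish and the others are given by \eqref{eq:slices}. The operation $\Sq^2$ extends uniquely from $\QQ$ to $\Z$. With this extension, the formulas of \cite[Theorem 3.5]{ARO} for the first slice differentials hold over $S$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} gives cofiber sequences $\Sigma^{1,1}\s_{q-1}\kq\to\s_q\kq\to\Sigma^{2q,q}\MZ$ over $\Z$ for $q\ge0$. By induction $\Sigma^{0,-q}\s_q\kq\in\mathcal T$. By (B), $\s_q\kq$ pulls back to a $q$-slice over $S$, so the slice tower of $\kq$ pulls back to that of $\kq_S$. Over $\QQ$ the splitting \eqref{eq:slices} is \cite[Theorem 3.2]{ARO}. It lifts to $\Z$ by full faithfulness on $\mathcal T$, and hence holds over $S$.

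By \cite[Theorem 3.5]{ARO}, the component $\Sigma^{1,1}\MZ/2\to\Sigma^{3,2}\MZ/2$ of the differential on $\s_1\kq$ restricts to $\Sq^2$ over $\QQ$. This gives the extension, which is unique by Lemma \ref{lem:rigid}. The other ingredients of the cited formulas are Bocksteins, the projection $\pr\colon\MZ\to\MZ/2$, and the classes $\tau$ and $\rho$ defined by $-1$. All of them exist over $\Z$. Since the differentials have weight one, Lemma \ref{lem:rigid} shows that the formulas hold over $\Z$, and hence over $S$.
\end{proof}

Let $\mathcal A^\star$ be the bigraded endomorphism ring of $\MZ/2$ in $\SH(S)$. Write $\gamma\colon\kgl\to\MZ$ for the map to the zero slice, and $u\colon\kq\to\MZ/2$ for the composite of the forgetful map with $\pr\circ\gamma$.

\begin{theorem}\label{thm:cohomology}
Over every qcqs scheme $S$, the class $u$ generates $\MZ/2^\star\kq_S$ as an $\mathcal A^\star$-module, with annihilator $\mathcal A^\star\Sq^1+\mathcal A^\star\Sq^2$.
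\end{theorem}

\begin{proof}
Consider the cofiber sequences
\begin{gather*}
\MZ\xrightarrow{2}\MZ\xrightarrow{\pr}\MZ/2\to\Sigma^{1,0}\MZ,\\
\Sigma^{2,1}\kgl\xrightarrow{\beta}\kgl\xrightarrow{\gamma}\MZ\xrightarrow{\delta}\Sigma^{3,1}\kgl,\\
\Sigma^{1,1}\kq\xrightarrow{\eta}\kq\to\kgl\xrightarrow{h}\Sigma^{2,1}\kq.
\end{gather*}
The first map in each becomes null after smashing with $\MZ/2$. For $2$ and $\eta$ this is clear. Over the ring $\MZ/2\wedge\kgl$, the formal group laws $x+y$ and $x+y-\beta xy$ are strictly isomorphic. Comparing coefficients of $xy$ shows that $\beta$ is divisible by $2$ in this ring, and hence zero.

The three sequences therefore induce short exact sequences in $\MZ/2$-cohomology over $S$. We obtain surjections
\[
\mathcal A^\star\to\MZ/2^\star\MZ\to\MZ/2^\star\kgl\to\MZ/2^\star\kq,
\]
whose kernels are generated by $\Sq^1$, $\pr\circ\gamma\circ\delta$ and $u\circ h$, respectively.

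Over $\QQ$ the last two classes are nonzero, since $\delta^*$ and $h^*$ are injective. Over $\QQ$ the only nonzero elements of $\mathcal A^\star/\mathcal A^\star\Sq^1$ in bidegrees $(3,1)$ and $(2,1)$ are $\Sq^1\Sq^2$ and $\Sq^2$ \cite{Voe}. Hence
\[
\pr\circ\gamma\circ\delta=\Sq^1\Sq^2\circ\pr\quad\text{and}\quad u\circ h=\Sq^2\circ\pr\circ\gamma
\]
over $\QQ$. By Lemma \ref{lem:rigid} these identities hold over $\Z$, and so over $S$.
\end{proof}

\begin{remark}
The proof uses the structure of $\mathcal A^\star$ only over $\QQ$. Over fields of characteristic $2$, this ring has recently been determined by Bachmann--Hopkins \cite{BHop}.
\end{remark}

\section{Very effective slice computations}\label{sec:veff}

By periodicity it suffices to describe $\vf_q\KQ$ for $-3\le q\le0$.

\begin{theorem}\label{thm:veff}
Let $S$ be a qcqs scheme and $-3\le q\le0$. There are natural cofiber sequences
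\begin{equation}\label{eq:correction}
(\f_q\sP)_S\to\vf_q(\KQ_S)\to\vf_q(\Lambda_S).
\end{equation}
The last term vanishes if $q\ge-1$, or if $2$ is invertible on $S$. Moreover $\vs_{-1}(\KQ_S)=0$, and there are cofiber sequences
\begin{gather*}
\Sigma^{-4,-2}\MZ_S\to\vs_{-2}(\KQ_S)\to\vs_{-2}(\Lambda_S),\\
\Sigma^{-6,-3}\MZ_S/2\to\vs_{-3}(\KQ_S)\to\vs_{-3}(\Lambda_S).
\end{gather*}
\end{theorem}

\begin{proof}
By \eqref{eq:P} there are cofiber sequences
\[
\s_q(\sP_S)\to\Sigma^{2q,q}\MZ_S\to\Sigma^{2,1}\s_{q-1}(\sP_S),
\]
compatible with base change. By Theorem \ref{thm:main}, $\f_0\sP$ commutes with base change and $\s_{-1}(\sP_S)=0$. Descending induction shows that $\s_q\sP$ and $\f_q\sP$ commute with base change for $q<0$. It also gives $\s_{-2}\sP\simeq\Sigma^{-4,-2}\MZ$ and $\s_{-3}\sP\simeq\Sigma^{-6,-3}\MZ/m$ for some integer $m$. In particular, for $-3\le q\le0$ the spectrum $\f_q(\sP_S)$ lies in $\Sigma^{2q,q}\SH^{\mathrm{veff}}(S)$.

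This subcategory is the nonnegative part of a $t$-structure with truncation $\vf_q$. Nonnegative truncation preserves any cofiber sequence whose first term is nonnegative. Applying it to $\f_q(\sP_S)\to\f_q(\KQ_S)\to\f_q(\Lambda_S)$ gives \eqref{eq:correction}. The vanishing claim follows from Theorem \ref{thm:kw}, since $\Sigma^{2q,q}\SH^{\mathrm{veff}}(S)\subset\SH(S)_{\ge q}$. Passing to successive quotients gives the remaining sequences with $m$ in place of $2$. Over $\QQ$ we have $\vs_{-3}\KQ\simeq\Sigma^{-6,-3}\MZ/2$ by \cite[Theorem 16]{BSlices}, so $m=\pm2$.
\end{proof}

\begin{proposition}\label{prop:char2}
If $S$ is an $\FF_2$-scheme, there is a unit $b\in\pi_{4,2}\KQ_S$. For all $n$ we have
\[
\vs_{2n+1}(\KQ_S)=0\quad\text{and}\quad\vs_{2n}(\KQ_S)\simeq\Sigma^{4n,2n}\kq_S/b.
\]
\end{proposition}

\begin{proof}
Over $\FF_2$ the form $\langle1\rangle$ is skew-symmetric. It defines a Poincar\'e object on $\FF_2[-1]$, and hence a class $b\in\pi_{4,2}\KQ_{\FF_2}$ mapping to a generator of $\pi_{4,2}\KGL_{\FF_2}$. The element $b^2\alpha^{-1}\in\pi_0\gw(\FF_2)$ has rank $\pm1$. It is a unit because the rank $\pi_0\gw(\FF_2)\to\Z$ is an isomorphism. The rest follows from $\vs_{-1}(\KQ_S)=0$.
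\end{proof}

Over a field, let $\HW=(\KW_{\ge0})_{\le0}$, the homotopy module of unramified Witt groups.

\begin{proposition}\label{prop:dedekind}
Let $S$ be the spectrum of a Dedekind domain of characteristic zero, and let $i\colon Z\to S$ be the reduced closed subscheme defined by $2$. Then
\[
\vf_{-2}(\Lambda_S)=0\quad\text{and}\quad\vf_{-3}(\Lambda_S)\simeq\Sigma^{-6,-3}i_*\vf_0\HW.
\]
Hence $\vs_2(\KQ_S)\simeq\Sigma^{4,2}\MZ_S$, and there is a cofiber sequence
\[
\Sigma^{2,1}\MZ_S/2\to\vs_1(\KQ_S)\to\Sigma^{2,1}i_*\vf_0\HW.
\]
\end{proposition}

\begin{proof}
Let $j$ be the open complement of $i$. By Theorem \ref{thm:kw}, $j_*j^*\Lambda_S\in\SH(S)_{\le-4}$. So $\vf_q(\Lambda_S)\simeq\vf_q(i_*i^!\Lambda_S)$ for $q\ge-3$. Smooth $Z$-schemes lift locally to smooth $S$-schemes $X$, and $i_*\Sigma^\infty_+X_Z\simeq\Sigma^\infty X/(X\smallsetminus X_Z)$. Thus $i_*$, like its left adjoint, preserves very effective spectra. It therefore commutes with $\vf_q$.

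It remains to show that $(i^!\Lambda_S)_{\ge-3}\simeq\Sigma^{-3,0}\HW$. The scheme $Z$ is a finite union of spectra of fields, so its homotopy $t$-structure is detected at generic points $y$ of smooth $Z$-schemes \cite{Morel}. Choose a lift $X$ as above, and let $V$ be the henselian discrete valuation ring $\OO^h_{X,y}$, with fraction field $F$. For any $\E$, the stalk of $i^!\E_S$ at $y$ is $\fib(\E(V)\to\E(F))$. Theorem \ref{thm:kw} now gives
\[
i^!\kw_S\in\SH(Z)_{\ge-1}\quad\text{and}\quad i^!\Lambda_S\in\SH(Z)_{\le-2}.
\]
Hence $i^!\Lambda_S\simeq(i^!\KW_S)_{\le-2}$. By purity, $i^!\KW_S\simeq\Sigma^{-2,-1}\KW_Z\simeq\Sigma^{-1,0}\KW_Z$. By Theorem \ref{thm:kw} and Proposition \ref{prop:char2}, the homotopy modules of $\KW_Z$ are $\HW$ in even degrees and zero in odd degrees. The claim follows.
\end{proof}

\begin{corollary}\label{cor:sharp}
The cover $\vf_q\KQ$ commutes with arbitrary base change of qcqs schemes if $q\equiv0,3\bmod4$. If $q\equiv1,2\bmod 4$, it does not commute with base change along $\Spec\FF_2\to\Spec\Z$.
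\end{corollary}

\begin{proof}
By periodicity and \eqref{eq:correction}, we may replace $\KQ$ by $\Lambda$ and assume $-3\le q\le0$. For $q\ge-1$ the covers vanish. The spectrum $\vf_{-2}\Lambda$ is zero over $\Z$, whereas $\pi_{-4,-2}\vf_{-2}(\Lambda_{\FF_2})=L_{-2}(\FF_2)=\Z/2$. The pullback of $\vf_{-3}\Lambda$ to $\FF_2$ has $\pi_{-6,-3}=W(\FF_2)=\Z/2$, whereas $\pi_{-6,-3}\vf_{-3}(\Lambda_{\FF_2})=L_{-3}(\FF_2)=0$.
\end{proof}

\begin{remark}\label{rem:KRO}
In \cite[Theorem 4.1]{KRO} it is stated that $\vs_1\KQ\simeq\Sigma^{2,1}\MZ/2$ and $\vs_2\KQ\simeq\Sigma^{4,2}\MZ$ over every Dedekind scheme, including all fields. Propositions \ref{prop:char2} and \ref{prop:dedekind} show how this must be modified in the presence of points of characteristic $2$. The proof given there uses that classes in $\pi_{4,2}\KQ$ have even rank over every field, which fails for $b$. It also uses that very effective covers commute with restriction to closed points, which fails by Corollary \ref{cor:sharp}. The underlying difference between alternating and skew-symmetric forms was already noted in \cite[\S7]{HJNY} and \cite[Remark 2.5]{KR}. Theorems \ref{thm:main} and \ref{thm:slices} confirm the Wood sequence and the additive form of the slices of $\kq$ given in \cite{KRO}.
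\end{remark}

\end{document}
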